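\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\cO{{\mathcal O}}
\newcommand\cJ{{\mathcal J}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fs{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Generalized K\"ahler solvmanifolds]{Generalized K\"ahler solvmanifolds with nilradical of arbitrary step}
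\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 1$ we construct a compact solvmanifold of dimension $2r(r+1)$ which has an invariant twisted generalized K\"ahler structure and whose nilradical is exactly $r$-step nilpotent. It was an open question whether the nilradical of such a solvmanifold has to be abelian. A related construction gives a compact generalized K\"ahler manifold of dimension $16$ which is not formal.
\end{abstract}
\maketitle

\section{Introduction}
A generalized K\"ahler structure, in the sense of Gualtieri \cite{Gu}, can be described as a Riemannian metric $g$ with two orthogonal complex structures $J_\pm$ whose fundamental forms $F_\pm$ satisfy
\begin{equation}\label{GK}
d^c_+F_+=-d^c_-F_-=H,\qquad dH=0,
\end{equation}
where $d^c_\pm=i(\overline\partial_\pm-\partial_\pm)$. The $3$-form $H$ is the {\em torsion}. The structure is {\em twisted} if $H$ is not exact, and {\em split} if $J_+$ and $J_-$ commute \cite{AG}. In particular, both Hermitian structures $(J_\pm,g)$ are strong K\"ahler with torsion (SKT).

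On nilmanifolds these conditions are very restrictive. An invariant SKT structure forces the group to be at most $2$-step nilpotent \cite{ArN}, and an invariant generalized K\"ahler structure forces it to be abelian \cite{Ca}.

By a {\em solvmanifold} we mean a compact quotient $\Gamma\backslash G$ of a simply-connected solvable Lie group by a lattice. A K\"ahler solvmanifold is finitely covered by a torus \cite{Ha}. Fino and Tomassini \cite{FT} constructed a $6$-dimensional solvmanifold, a $\T^2$-bundle over an Inoue surface, which has an invariant twisted generalized K\"ahler structure and no K\"ahler metric.

Many further examples are now known. Fino and Paradiso classified the almost abelian ones in dimension six \cite{FP1} and found non-split ones in higher dimension \cite{FP2}. Brienza and Fino obtained examples as mapping tori \cite{BF1} and examples with nilradical of codimension two \cite{BF2}. The SKT Oeljeklaus--Toma manifolds are also generalized K\"ahler (see \cite{FV} and \cite[Proposition 2.3]{SW}). In all these solvmanifolds the nilradical is abelian, so that $G$ is $2$-step solvable. A generalized K\"ahler Lie algebra with non-abelian nilradical appears in \cite{BF2}, but it is not unimodular and gives no compact quotient. Whether the nilradical of a generalized K\"ahler solvmanifold must be abelian is stated as an open question in the introduction of \cite{BF2}.

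In section 3 we show that it need not be, and that there is no bound on its nilpotency step. For every $r\ge1$ we construct a solvmanifold of dimension $2r(r+1)$, with $r$-step nilpotent nilradical, carrying an invariant twisted split generalized K\"ahler structure (Theorem \ref{main}). Its fundamental group is not that of any compact K\"ahler manifold. For $r=1$ one recovers Inoue surfaces, and $r=2$ answers the question in dimension $12$. The derived length of these groups is unbounded, and every nilpotent Lie algebra embeds in the nilradical of one of them.

The structures are obtained by T-duality from the Hermitian symmetric space of $U(r+1,r)$. That T-duality preserves generalized K\"ahler structures is due to Cavalcanti and Gualtieri \cite{CG} and has its origin in Physics \cite{GHR}. A version for Lie algebras was developed in \cite{BGS}. The new point is the choice of the abelian ideal along which one dualizes: the dual algebra has a dihedral symmetry, which can be matched with a Galois group to produce a lattice. Related symmetries of the Borel subalgebras of type $A$ were observed in \cite{Su,BV}. The use of algebraic units follows \cite{In,OT,MO}.

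In the last section we turn to formality. Compact K\"ahler manifolds are formal \cite{DGMS}, and formality in generalized K\"ahler geometry has been studied in \cite{Ca,BF1}. Replacing numbers by $2\times2$ matrices in the case $r=1$, we obtain compact twisted generalized K\"ahler manifolds with a non-zero triple Massey product, in every even dimension at least $16$ (Theorem \ref{nonformal}). We know of no earlier non-formal compact generalized K\"ahler manifold. These last examples are locally homogeneous, but they are not solvmanifolds. We do not decide whether a generalized K\"ahler solvmanifold can be non-formal, nor whether the dimensions $12$ and $16$ are the smallest possible.

\section{Preliminaries}
Let $H$ be a closed $3$-form on a manifold $M$. The bundle $TM\oplus T^*M$ carries the pairing $\langle X+\xi,Y+\eta\rangle=\frac12(\eta(X)+\xi(Y))$ and the Courant bracket
$$
[X+\xi,Y+\eta]_H=[X,Y]+{\mathcal L}_X\eta-{\mathcal L}_Y\xi-\tfrac12d(\eta(X)-\xi(Y))+H(X,Y,\cdot).
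$$
A {\em generalized K\"ahler structure} on $(M,H)$ is a pair $\cJ_1,\cJ_2$ of commuting orthogonal complex structures on this bundle, with involutive $i$-eigenbundles, such that $\langle\cJ_1\cdot,\cJ_2\cdot\rangle$ is definite.

We recall from \cite{Gu} the relation with \eqref{GK}. The two eigenbundles $C_\pm$ of $\cJ_1\cJ_2$ are the graphs of $\beta\pm g$, for a $2$-form $\beta$ and a metric $g$. The projections $C_\pm\to TM$ carry $\cJ_1$ to complex structures $J_\pm$, and $(J_\pm,g)$ solves \eqref{GK}. If $\beta=0$, the torsion is $H$ up to a sign depending on conventions. Conversely, every solution of \eqref{GK} arises in this way. A K\"ahler structure $(J,g)$ gives an example with $H=0$, in which $C_\pm=\{X\pm X^\flat\}$ and $\cJ_1(X\pm X^\flat)=JX\pm(JX)^\flat$.

Let now $G$ be a Lie group with Lie algebra $\fg$ and let $H\in\Lambda^3\fg^*$ be closed. The left-invariant sections of $TG\oplus T^*G$ form a Lie algebra $\fd(\fg,H)=\fg\oplus\fg^*$, with bracket
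\begin{equation}\label{double}
[X+\xi,Y+\eta]=[X,Y]+{\rm ad}^*_X\eta-{\rm ad}^*_Y\xi+H(X,Y,\cdot),
\end{equation}
for which the pairing is ad-invariant. The involutivity of an isotropic subbundle can be tested on a frame. Hence, for left-invariant $\cJ_1,\cJ_2$, integrability means that the $i$-eigenspaces are subalgebras of $\fd(\fg,H)\otimes\C$. In particular, left-invariant generalized K\"ahler structures depend only on the Lie algebra $\fd(\fg,H)$ and its pairing. They descend to every quotient $\Gamma\backslash G$, where they are called {\em invariant}.

We will use T-duality in the following form (compare \cite{CG,BGS}, and \cite{Bo} for the underlying algebra). Since our ideal will not be central, we include the proof.

\begin{prop}\label{duality}
Let $\fs$ be the Lie algebra of a Lie group with a left-invariant K\"ahler structure $(J,g_0)$. Let $\fa\subset\fs$ be an abelian ideal, and identify $\fs/\fa$ with $\fc=\fa^\perp$. Then a Lie group with Lie algebra
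$$
\fg=(\fs/\fa)\ltimes\fa^*,
$$
where $\fa^*$ is abelian and the action is the coadjoint one, has a left-invariant generalized K\"ahler structure. Up to sign, its torsion satisfies
\begin{equation}\label{torsion}
H(X,Y,\xi)=\xi([X,Y]_\fa),\qquad X,Y\in\fc,\ \xi\in\fa^*,
\end{equation}
where the subscript denotes the orthogonal projection. If $J\fa\perp\fa$, the structure is split.
\end{prop}

\begin{proof}
Write $\fs^*=\fc^*\oplus\fa^*$ and decompose $\fd=\fd(\fs,0)$ as the sum of two isotropic subspaces,
$$
\fd=(\fc\oplus\fa^*)\oplus(\fc^*\oplus\fa).
$$
The second summand is an ideal. Indeed, $\fa$ and its annihilator $\fc^*$ are $\fs$-invariant, $\fs^*$ is abelian, and $[\fa,\fs^*]\subset\fc^*$ because $\fa$ is abelian. The quotient of $\fd$ by this ideal is $\fg$. We identify the first summand with $\fg$, as a vector space, and the second with $\fg^*$ by means of $2\langle\cdot,\cdot\rangle$.

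For $u,v,w\in\fg$ set $H(u,v,w)=2\langle[u,v]_\fd,w\rangle$. Since the pairing is invariant, $H$ is a $3$-form, and it satisfies \eqref{torsion}. For $\varphi,\psi\in\fg^*$, invariance and the fact that $\fg^*$ is an isotropic ideal give
$$
[u,v]_\fd=[u,v]_\fg+H(u,v,\cdot),\qquad [u,\varphi]_\fd=-\varphi([u,\cdot]_\fg),\qquad[\varphi,\psi]_\fd=0.
$$
Consequently, for $z\in\fg$,
$$
2\langle[[u,v]_\fd,w]_\fd,z\rangle=2\langle[u,v]_\fd,[w,z]_\fd\rangle=H([u,v]_\fg,w,z)+H([w,z]_\fg,u,v).
$$
Summing cyclically in $u,v,w$, we get zero on the left and $-dH(u,v,w,z)$ on the right. Thus $H$ is closed and, by \eqref{double}, $\fd=\fd(\fg,H)$ with the same pairing. The pair $\cJ_1,\cJ_2$ defined on $\fd$ by $(J,g_0)$ is therefore a left-invariant generalized K\"ahler structure for $(\fg,H)$.

Use $g_0$ to identify $\fa^*$ with $\fa$, and so $\fg$ with $\fs$ as vector spaces. Let $R$ be equal to $1$ on $\fc$ and to $-1$ on $\fa$. The components of $X\pm X^\flat\in C_\pm$ in $\fg$ and $\fg^*$ are $X_\fc\pm X_\fa^\flat$ and $\pm(X_\fc^\flat\pm X_\fa)$. Hence $\beta=0$, $g=g_0$, $J_+=J$ and $J_-=RJR$. If $J\fa\perp\fa$, then $J_-=-J_+$ on $\fa\oplus J\fa$ and $J_-=J_+$ on its orthogonal complement, so $J_+$ and $J_-$ commute.
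\end{proof}

\section{Solvable Examples}
Fix $r\ge1$ and put $k=2r+1$. The indices $a,b,c,d$ run over $\{-r,\dots,r\}$, which we also identify with $\Z/k\Z$. Let $\ell(a,b)\in\{0,\dots,2r\}$ be the residue of $b-a$ modulo $k$.

Consider the complex Lie algebra $\fn_\C$ with basis $\{e_{ab}:1\le\ell(a,b)\le r\}$ and brackets
\begin{equation}\label{structure}
[e_{ab},e_{cd}]=
\left\{
\begin{array}{ll}
\delta_{bc}\,e_{ad}-\delta_{da}\,e_{cb}&\mbox{if }\ \ell(a,b)+\ell(c,d)\le r,\\[3pt]
0&\mbox{otherwise.}
\end{array}
\right.
\end{equation}
We call $\ell(a,b)$ the {\em length} of $e_{ab}$. The Jacobi identity holds because \eqref{structure} is the commutator of an associative product: paths in an oriented $k$-gon are concatenated, and those of length greater than $r$ are set to zero. The map
\begin{equation}\label{sigma}
\sigma(z\,e_{ab})=-\overline z\,e_{-b,-a}
\end{equation}
is an antilinear involutive automorphism of $\fn_\C$. Its fixed set $\fn$ is a real nilpotent Lie algebra of dimension $rk$.

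The abelian real Lie algebra
$$
\fh=\{\zeta=(\zeta_a)\in\C^k:\ \zeta_{-a}=-\overline{\zeta_a}\ \mbox{ for all }a\}
$$
acts on $\fn_\C$ by the derivations $[\zeta,e_{ab}]=(\zeta_a-\zeta_b)e_{ab}$, which commute with $\sigma$. We say that a subspace $\ft\subset\fh$ is {\em admissible} if $\zeta\mapsto(\re\zeta_1,\dots,\re\zeta_r)$ is an isomorphism $\ft\to\R^r$. In this case
\begin{equation}\label{weights}
\re(\zeta_a-\zeta_b)\ \mbox{ is a non-zero linear form on $\ft$ whenever }a\neq b.
\end{equation}
For admissible $\ft$ we set $\fg_\ft=\ft\ltimes\fn$, and we denote by $G_\ft=\ft\ltimes N$ the corresponding simply-connected solvable Lie group. Its dimension is $r+rk=2r(r+1)$.

To construct a lattice we need some standard number theory.

\begin{lemma}\label{field}
There is a Galois number field $L\subset\C$ whose Galois group is dihedral of order $2k$, generated by complex conjugation and by an element $\rho$ of order $k$ with
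\begin{equation}\label{dihedral}
\overline{\rho(x)}=\rho^{-1}(\overline x),\qquad x\in L.
\end{equation}
Moreover, the ring of integers $\cO_L$ contains units $u_1,\dots,u_r$ with $u_j\overline{u_j}=1$ such that the vectors $(\log|\rho(u_j)|,\dots,\log|\rho^r(u_j)|)$ form a basis of $\R^r$.
\end{lemma}

\begin{proof}
The field $E=\Q(\sqrt{-7})$ has class number one and units $\pm1$. Choose a prime $p\equiv1 \pmod{7k}$. It splits in $E$, so the class group of the order $\Z+p\cO_E$ is $(\cO_E/p)^\times/(\Z/p)^\times$, which is cyclic of order $p-1$ \cite[\S7.D]{Co}. The ring class field of this order has this Galois group over $E$. It is Galois over $\Q$, and complex conjugation acts on the cyclic group by inversion \cite[Lemma 9.3]{Co}. We take for $L$ the fixed field of the subgroup of index $k$ of the cyclic group.

The embeddings $\rho^a$ represent the $k$ infinite places of $L$. For a unit $v$ put $y_a=\log|\rho^a(v)|$. By Dirichlet's unit theorem the vectors $(y_a)$ span the hyperplane $\sum y_a=0$ of $\R^k$. The unit $u=v/\overline v$ satisfies $u\overline u=1$ and, by \eqref{dihedral}, $\log|\rho^a(u)|=y_a-y_{-a}$. The map $(y_a)\mapsto(y_a-y_{-a})_{1\le a\le r}$ sends the hyperplane onto $\R^r$, which proves the last assertion.
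\end{proof}

\begin{lemma}\label{lattice}
For a suitable admissible $\ft$, the group $G_\ft$ admits a compact quotient $M_r=\Gamma\backslash G_\ft$.
\end{lemma}

\begin{proof}
Let $L$ and $u_1,\dots,u_r$ be as in Lemma \ref{field}. Since $\rho^{-a}(u_j)=1/\overline{\rho^a(u_j)}$, we can choose $\zeta^j\in\fh$ with
$$
\exp\zeta^j_a=\rho^a(u_j)\quad\mbox{for all }a.
$$
The span $\ft$ of $\zeta^1,\dots,\zeta^r$ is admissible.

On $\fn_L=\bigoplus L\,e_{ab}$ consider $\sigma$ and the map
$$
\tilde\rho(x\,e_{ab})=\rho(x)\,e_{a+1,b+1}.
$$
Both preserve the bracket \eqref{structure}, and $\tilde\rho^{\,k}=\sigma^2=1$, $\sigma\tilde\rho\sigma=\tilde\rho^{-1}$. They thus define a semilinear action of ${\rm Gal}(L/\Q)$ on $\fn_L$. Let $\fn_\Q$ be the fixed set. By Galois descent, a $\Q$-basis of $\fn_\Q$ is an $L$-basis of $\fn_L$. It is then a $\C$-basis of $\fn_\C$ fixed by $\sigma$, hence an $\R$-basis of $\fn$. The group
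$$
\fn_\Z=\Big\{\sum x_{ab}\,e_{ab}\in\fn:\ x_{ab}\in\cO_L,\ \ x_{a+1,b+1}=\rho(x_{ab})\Big\}
$$
is a finitely generated subgroup of $\fn_\Q$ which spans it. So $\fn_\Z$ is a lattice in the vector space $\fn$, and it is closed under the bracket. The automorphism $\exp({\rm ad}\,\zeta^j)$ of $\fn$ multiplies $x_{ab}$ by the unit $\rho^a(u_j)/\rho^b(u_j)$. Hence it maps $\fn_\Z$ onto itself.

Let $q$ be a common denominator of the coefficients of the Baker--Campbell--Hausdorff series up to degree $r$. An iterated bracket of at least two elements of $q\fn_\Z$ lies in $q^2\fn_\Z$, so $\Gamma_N=\exp(q\fn_\Z)$ is a subgroup of $N$. It is discrete and its logarithm spans $\fn$, so it is cocompact \cite[Chapter II]{Ra}. Therefore
$$
\Gamma=(\Z\zeta^1\oplus\dots\oplus\Z\zeta^r)\ltimes\Gamma_N
$$
is a discrete cocompact subgroup of $G_\ft$.
\end{proof}

\begin{prop}\label{topology}
The nilradical of $\fg_\ft$ is $\fn$, and it is exactly $r$-step nilpotent. The derived length of $\fg_\ft$ is $1+\lceil\log_2(r+1)\rceil$. The manifold $M_r$ is a bundle over $\T^r$ with fibre $\Gamma_N\backslash N$, and $b_1(M_r)=r$.
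\end{prop}

\begin{proof}
For $\zeta\in\ft$ and $X\in\fn$ the eigenvalues of ${\rm ad}(\zeta+X)$ on $\fn_\C$ are the numbers $\zeta_a-\zeta_b$ with $1\le \ell(a,b)\le r$. They are not all zero if $\zeta\ne0$, so $\fn$ is the nilradical. By \eqref{weights} we also have $[\fg_\ft,\fg_\ft]=\fn$.

Let $\fn_{\ge i}\subset\fn_\C$ be spanned by the $e_{ab}$ of length at least $i$. If $e_{ad}$ has length at least $i+j$, with $i,j\geq 1$, then $e_{ad}=[e_{a,a+i},e_{a+i,d}]$. Hence $[\fn_{\ge i},\fn_{\ge j}]=\fn_{\ge i+j}$. Since $\fn_{\ge i}\neq0$ exactly for $i\le r$, this gives the nilpotency step and the derived length.

The fibration is induced by the projection $G_\ft\to\ft$. By Malcev's theorem \cite[Chapter II]{Ra}, the restriction to $\Gamma_N$ of a homomorphism $\Gamma\to\R$ is given by a linear form on $\fn$. This form is invariant under every $\exp({\rm ad}\,\zeta^j)$, so it vanishes by \eqref{weights}. Thus ${\rm Hom}(\Gamma,\R)={\rm Hom}(\Z^r,\R)$ and $b_1(M_r)=r$.
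\end{proof}

\begin{cor}\label{nonkahler}
The group $\pi_1(M_r)=\Gamma$ is not the fundamental group of a compact K\"ahler manifold. For $r\ge2$, it is not the fundamental group of a solvmanifold with abelian nilradical.
\end{cor}

\begin{proof}
A solvable fundamental group of a compact K\"ahler manifold is virtually nilpotent \cite{De}. If $\Gamma$ were virtually nilpotent, a power of each $\exp({\rm ad}\,\zeta^j)$ would be unipotent on $\fn$, contradicting \eqref{weights}.

Since $b_1(M_r)=r$, the subgroup $[\Gamma,\Gamma]$ has finite index in $\Gamma_N$. It is then a lattice in $N$, and it is not abelian for $r\ge2$. On the other hand, a connected solvable Lie group with abelian nilradical has abelian commutator subgroup.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
For every $r\ge1$ the compact solvmanifold $M_r$, which has dimension $2r(r+1)$ and exactly $r$-step nilpotent nilradical, carries an invariant twisted split generalized K\"ahler structure.
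\end{theorem}

\begin{proof}
We will obtain $\fg_\ft$ from a K\"ahler Lie algebra by Proposition \ref{duality}.

Let $U\cong U(r+1,r)$ be the unitary group of the Hermitian form $\sum_a z_a\overline{z_{-a}}$ on $\C^k$, and let $E_{ab}$ be the matrix units. The Lie algebra of $U$ is the fixed set of the involution
\begin{equation}\label{sigmamatrix}
z\,E_{ab}\mapsto-\overline z\,E_{-b,-a},
\end{equation}
and its diagonal elements form $\fh$. There is an Iwasawa decomposition $U=N_0AK$ in which $K=U\cap U(k)$, while $A$ and $N_0$ consist of the positive diagonal and of the unipotent upper triangular elements of $U$. The Hermitian symmetric space $U/K$ has a $U$-invariant K\"ahler structure.

For $\zeta\in\ft$ we have $\exp\zeta=\exp(\re\zeta)\exp(i\im\zeta)$, with factors in $A$ and $K$. As $\ft$ is admissible, $\zeta\mapsto\exp(\re\zeta)$ is an isomorphism $\ft\to A$. Hence $S=N_0\exp\ft$ acts simply transitively on $U/K$, and so it has a left-invariant K\"ahler structure $(J,g_0)$, with K\"ahler form $F$. Its Lie algebra $\fs$ has complexification
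$$
\fs_\C=(\ft\otimes\C)\ltimes\bigoplus_{a<b}\C\,E_{ab}.
$$

Call the integer $b-a$ the {\em height} of $E_{ab}$. Heights add under the commutator, are preserved by \eqref{sigmamatrix}, and are at most $2r$. Therefore
$$
\fa_\C=\bigoplus_{b-a>r}\C\,E_{ab}
$$
is the complexification of an abelian ideal $\fa$ of $\fs$. We claim that
\begin{equation}\label{claim}
(\fs/\fa)\ltimes\fa^*\cong\fg_\ft.
\end{equation}

The form $\tr(XY)$ is invariant, and it is real on the Lie algebra of $U$. It identifies $\fa^*_\C$ with the span of the $E_{ab}$ of height less than $-r$, with real structure \eqref{sigmamatrix}. The coadjoint action becomes the commutator, followed by the deletion of all entries of height at least $-r$. Thus the complexification of the left side of \eqref{claim} is spanned by $\ft$ and by matrix units of two kinds:
\begin{enumerate}
\item[(i)] those with $1\le b-a\le r$, which come from $\fs/\fa$ and have $\ell(a,b)=b-a$;
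\item[(ii)] those with $b-a<-r$, which come from $\fa^*$ and have $\ell(a,b)=b-a+k$.
\end{enumerate}
These are exactly the pairs with $1\le\ell(a,b)\le r$. The map which is the identity on $\ft$ and sends $E_{ab}$ to $e_{ab}$ respects the action of $\ft$ and the real structures \eqref{sigmamatrix} and \eqref{sigma}.

To compare the bracket of $E_{ab}$ and $E_{cd}$ with \eqref{structure}, put $m=\ell(a,b)+\ell(c,d)$. If both are of kind (i), their commutator $\delta_{bc}E_{ad}-\delta_{da}E_{cb}$ has height $m$, and it is retained in $\fs/\fa$ precisely when $m\le r$. If they are of different kinds, the commutator has height $m-k$, and it is retained precisely when $m-k<-r$, that is, when $m\le r$. If both are of kind (ii), their bracket in $\fa^*$ is zero. In this case $a,c>0>b,d$, so \eqref{structure} gives zero as well. This proves \eqref{claim}.

By Proposition \ref{duality}, $G_\ft$ has a left-invariant generalized K\"ahler structure, which descends to $M_r$.

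To see that it is split, choose $\zeta\in\ft$ with $\re\zeta_a=-a$ for all $a$. For $E_{ab},E_{cd}\in\fa_\C$ the equation $dF(\zeta,E_{ab},E_{cd})=0$ reads
$$
(\zeta_a-\zeta_b+\zeta_c-\zeta_d)\,F(E_{ab},E_{cd})=0.
$$
The first factor has positive real part. Hence $F$ vanishes on $\fa\times\fa$, which means $J\fa\perp\fa$.

It remains to show that $H$ is not exact. The elements $e_{-r,0}$, $e_{0,r}$, $e_{r,-r}$ have lengths $r,r,1$, so they commute with one another. The differential of any left-invariant $2$-form therefore vanishes on this triple. The first two elements are represented in $\fc\otimes\C$ by matrices $X\in E_{-r,0}+\fa_\C$ and $Y\in E_{0,r}+\fa_\C$. Since heights are at most $2r$, we have $[X,Y]=E_{-r,r}\in\fa_\C$, and \eqref{torsion} gives
$$
H(e_{-r,0},e_{0,r},e_{r,-r})=\tr(E_{r,-r}E_{-r,r})=1.
$$
So $H$ has no left-invariant primitive. Suppose that $H=d\eta$ on $M_r$, and let $\mu$ be the $G_\ft$-invariant probability measure on $M_r$. For left-invariant vector fields $u,v$ put $\eta_0(u,v)=\int\eta(u,v)\,d\mu$. Since $\int u(f)\,d\mu=0$ for every smooth function $f$, we get $d\eta_0=H$, a contradiction. Hence the structure is twisted.
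\end{proof}

\begin{rem}{\rm
The $e_{ab}$ with $1\le a<b\le r$ span a copy of the algebra of strictly upper triangular $r\times r$ matrices, which commutes with its image under $\sigma$. The map $X\mapsto X+\sigma X$ embeds this algebra in $\fn$. By the theorems of Ado and Engel, every real nilpotent Lie algebra is therefore a subalgebra of the nilradical of a generalized K\"ahler solvmanifold.}
\end{rem}

\begin{rem}{\rm
Products of $M_r$ with flat K\"ahler tori give twisted examples with $r$-step nilradical in every even dimension at least $2r(r+1)$. On a flat hyperk\"ahler $\T^4$ one may take for $J_\pm$ two anticommuting complex structures. This gives non-split examples in every even dimension at least $2r(r+1)+4$.}
\end{rem}

\section{Non-formal Example}
In this section we describe a matrix analogue of the case $r=1$, for which the structure can be written in coordinates.

Let ${\rm Herm}_2\subset M_2(\C)$ be the space of Hermitian matrices and let ${\mathcal C}$ be the cone of the positive definite ones. Consider the open subset of $M_2(\C)\times M_2(\C)$
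$$
\Omega=\{(Z,W):\ Z=X+iY,\ X\in{\rm Herm}_2,\ Y\in{\mathcal C},\ W\in M_2(\C)\}.
$$
Then $\Omega={\mathcal C}\times V$, where $V={\rm Herm}_2\times M_2(\C)\cong\R^{12}$ has coordinates $(X,W)$. For $A\in GL_2(\C)$, $B\in U(2)$ and $(X_0,W_0)\in V$ we have the transformation of $\Omega$
\begin{equation}\label{action}
(Z,W)\mapsto\big(AZA^*+X_0,\ (A^*)^{-1}WB^{-1}+W_0\big).
\end{equation}

\begin{lemma}\label{model}
The domain $\Omega$ has a split generalized K\"ahler structure which is invariant under the maps \eqref{action} and has torsion
\begin{equation}\label{Hmatrix}
H=-i\sum_{a,b,c=1}^2dX_{ab}\wedge dW_{bc}\wedge d\overline{W_{ac}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_+$ and $J_-$ have holomorphic coordinates $(Z,W)$ and $(Z,\overline W)$ respectively. They commute, and both are preserved by \eqref{action}. Set
$$
F_1=-i\,\partial\overline\partial\log\det Y,\qquad F_2=i\sum_{a,b,c}Y_{ab}\,dW_{bc}\wedge d\overline{W_{ac}}.
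$$
The function $-\log\det$ has positive definite Hessian on ${\mathcal C}$, so $F_1$ is a K\"ahler form in the variables $Z$. The form $F_2$ corresponds to the positive Hermitian form $\tr(dW^*\,Y\,dW)$ in the variables $W$. Both are invariant, since \eqref{action} sends $Y$ to $AYA^*$. Hence $F_\pm=F_1\pm F_2$ are the fundamental forms, with respect to $J_\pm$, of one and the same invariant metric.

From $Y=(Z-Z^*)/2i$ we get $d^c_\pm Y=-dX$. Moreover, $d^c_\pm$ annihilates $F_1$, $dW$ and $d\overline W$. Thus $d^c_\pm F_\pm=\pm H$, with $H$ as in \eqref{Hmatrix}. This form is closed, so \eqref{GK} holds.
\end{proof}

\begin{prop}\label{bundle}
There is a closed oriented hyperbolic $3$-manifold $Q_0$ with the following property. For every connected finite cover $Q$ of $Q_0$ there is a $\T^{12}$-bundle $M_Q\to S^1\times Q$ which has a section and whose total space carries a twisted split generalized K\"ahler structure.
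\end{prop}

\begin{proof}
Take $L$, $\rho$ and $u=u_1$ from Lemma \ref{field} with $r=1$, so that $\rho^3=1$ and $|\rho(u)|\ne1$. The cubic field $L_0=L\cap\R$ has one real place and one complex place, the latter given by $\rho$. We let $\rho$ act on matrices entrywise. By \eqref{dihedral}, $\rho(T)^*=\rho^{-1}(T^*)$. Set
$$
\Lambda=\{(T,\rho(T)):\ T\in M_2(\cO_L),\ T=T^*\}\subset V.
$$
This group has rank $3+3+6=12$. For $T=T^*$ we have $\rho^2(T)=\rho(T)^*$, so a bound on $(T,\rho(T))$ bounds all the Galois conjugates of the entries of $T$. Hence $\Lambda$ is discrete, and it is a lattice in $V$.

The group $\Delta=\{\gamma\in GL_2(\cO_L):\gamma^*\gamma=1\}$ acts on $\Omega$ by \eqref{action}, with $A=\rho(\gamma)$, $B=\gamma$ and no translation part. From $A^*=\rho^2(\gamma)^{-1}$ we get $\rho(A)=(A^*)^{-1}$ and $\rho(A^*)=B^{-1}$. Therefore
$$
\rho(ATA^*)=(A^*)^{-1}\rho(T)B^{-1},
$$
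and $\Delta$ preserves $\Lambda$.

The matrices
$$
\left(\begin{array}{cc}x&y\\-\overline y&\overline x\end{array}\right),\qquad x,y\in L,
$$
form a quaternion algebra over $L_0$. At the real place it becomes the algebra of Hamilton's quaternions, so it is a division algebra. The matrices with $x,y\in\cO_L$ form an order, whose group of elements of norm one is $\Delta_1=\Delta\cap SL_2(\cO_L)$. We use the following classical fact \cite[\S\S8.1--8.2]{MR}. If a number field has exactly one complex place and a quaternion division algebra over it is ramified at all real places, then the complex place embeds the norm one group of any order as a discrete cocompact subgroup of $SL_2(\C)$. Thus $\rho(\Delta_1)$ is such a subgroup.

The hypersurface ${\mathbb H}^3=\{Y\in{\mathcal C}:\det Y=1\}=SL_2(\C)/SU(2)$ is hyperbolic space. By Selberg's lemma, $\Delta_1$ has a torsion-free subgroup $\Delta_0$ of finite index. It acts freely on ${\mathbb H}^3$, and we put $Q_0=\Delta_0\backslash{\mathbb H}^3$.

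Let $Q=\Delta'\backslash{\mathbb H}^3$, with $\Delta'$ of finite index in $\Delta_0$. The scalar matrix $u\in\Delta$ acts on ${\mathcal C}=\R_{>0}\times{\mathbb H}^3$ by $Y\mapsto|\rho(u)|^2Y$. So $\langle u\rangle\times\Delta'$ acts freely and properly discontinuously on ${\mathcal C}$, with quotient $S^1\times Q$. It follows that
$$
M_Q=\big((\langle u\rangle\times\Delta')\ltimes\Lambda\big)\backslash\Omega
$$
is a bundle over $S^1\times Q$ with fibre $V/\Lambda$, and ${\mathcal C}\times\{0\}$ gives a section. The structure of Lemma \ref{model} descends to $M_Q$. Its torsion \eqref{Hmatrix} restricts to a non-zero constant form on the torus $V/\Lambda$, so it is not exact.
\end{proof}

\begin{theorem}\label{nonformal}
For every closed connected oriented $3$-manifold $P$ there are a compact aspherical $16$-dimensional manifold $M$, with a twisted split generalized K\"ahler structure, and a smooth map $f:M\to P$ such that $f^*$ is injective on real cohomology. In particular, in every even dimension at least $16$ there is a compact twisted generalized K\"ahler manifold which is not formal.
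\end{theorem}

\begin{proof}
By a theorem of Sun \cite{Sun}, every closed oriented hyperbolic $3$-manifold has a finite cover which maps to $P$ with degree $2$. Let $Q$ be such a cover of $Q_0$, let $M=M_Q$, and let $f$ be the composition $M\to Q\to P$. The manifold $M$ is aspherical because $\Omega$ is convex. The map $M\to Q$ is injective on cohomology because it has a section. The map $Q\to P$ is injective on real cohomology by Poincar\'e duality. This proves the first assertion.

Take now for $P$ the Heisenberg nilmanifold, which has a coframe $e^1,e^2,e^3$ with $de^1=de^2=0$ and $de^3=e^1\wedge e^2$. Put $\theta^j=f^*e^j$. The Massey product $\langle[\theta^1],[\theta^1],[\theta^2]\rangle$ is defined and, up to sign, it is the class of $\theta^1\wedge\theta^3$ modulo
$$
I=[\theta^1]\cup H^1(M,\R)+[\theta^2]\cup H^1(M,\R).
$$
We control the indeterminacy as in \cite{Ta}. The product with $[\theta^2]$ annihilates $I$, since $\theta^1\wedge\theta^2$ is exact. However, $[\theta^2\wedge\theta^1\wedge\theta^3]$ is non-zero, being the pull-back of a volume class of $P$. Hence $[\theta^1\wedge\theta^3]\notin I$ and the Massey product does not vanish. So $M$ is not formal \cite{DGMS}. The same argument applies to the product of $M$ with any flat K\"ahler torus.
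\end{proof}

\begin{rem}{\rm
Theorem \ref{nonformal} is compatible with the formality theorem of \cite{Ca}. That result concerns a differential algebra attached to one of the generalized complex structures, rather than the de Rham algebra.}
\end{rem}

\end{document}
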